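\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of the adaptive wavelet rates for the diffusion
coefficient under additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
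\maketitle

\begin{abstract}
Hoffmann, Munk and Schmidt-Hieber showed that pre-averaging followed by wavelet
thresholding recovers the path of a stochastic diffusion coefficient from $n$
noisy observations at a nearly optimal rate, in $L^p$-loss over Besov balls.
We give a short and self-contained proof for the same estimator. Each
pre-averaged square is a local mean of the target, plus a martingale
difference, plus a remainder of order $n^{-1/4}$. Thresholding is stable under
such remainders, so that a single elementary deviation bound suffices.

The argument covers the whole range $s>1/\pi$ of the balls $\cB^s_{\pi,\infty}$.
We also prove the matching lower bound on this whole range, without asymptotic
equivalence.
\end{abstract}

\section{Introduction}

Consider a continuous It\^o semimartingale
\begin{equation}\label{X}
X_t=\int_0^t b_u\,du+\int_0^t\sigma_u\,dW_u,\qquad t\in[0,1],
\end{equation}
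where $W$ is a Brownian motion, and suppose that it is seen only through
\begin{equation}\label{Z}
Z_j=X_{j/n}+\epsilon_j,\qquad j=0,\ldots,n.
\end{equation}
The errors $\epsilon_j$ are centred and do not shrink as $n\to\infty$. In
finance, $X$ is a log-price and the $\epsilon_j$ represent microstructure
noise. The task is to recover the path $t\mapsto\sigma_t^2$, which is in
general random. The main theorem of Hoffmann, Munk and Schmidt-Hieber
\cite{HMS} states that, up to logarithms, this can be done as accurately as a
function can be recovered in white noise of size $n^{-1/4}$. The purpose of
this paper is to give a simpler proof.

\subsection{Rates of convergence under additive noise: some history}

\subsubsection*{Parameters and integrated functionals}
The rate $n^{-1/4}$ was identified by Gloter and Jacod \cite{GJ} in parametric
Gaussian models. Zhang \cite{Zhang} attained it for $\int_0^1\sigma_t^2dt$.
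So does the pre-averaging method of Podolskij and Vetter \cite{PV} and Jacod
{\it et al.} \cite{JLMPV}, in which the data are averaged over windows of about
$n^{1/2}$ points before being squared.

\subsubsection*{The whole path}
For deterministic $\sigma$, Munk and Schmidt-Hieber \cite{MS1,MS2} obtained
minimax rates in $L^2$, and Rei\ss\ \cite{Reiss} proved asymptotic equivalence
with a Gaussian shift experiment. Random $\sigma$, Besov balls and $L^p$-loss
were treated in \cite{HMS}. The upper bound there rests on moment and deviation
bounds for the empirical wavelet coefficients. These take thirteen lemmas and
an inequality of Bercu and Touati \cite{BT}, and are then inserted into the
thresholding theory of Kerkyacharian and Picard \cite{KP}. The lower bound is
deduced from \cite{Reiss}, and requires $s-1/\pi>(1+\sqrt5)/4$.

Sabel, Schmidt-Hieber and Munk \cite[Section 2.4]{SSM} later explained the
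estimator by a heuristic: the pre-averaged squares behave like data from a
nonparametric regression. Bull \cite{Bull} applied regression smoothers to
other local estimates, under H\"older-type conditions and in the presence of
jumps. We know of no other proof of the theorem of \cite{HMS}.

\subsection{Our results}

We turn the heuristic of \cite{SSM} into a proof. With $m\asymp n^{1/2}$ the
number of pre-averaged squares, there are three steps.
\begin{enumerate}
\item We expand one square at a time, before any wavelet appears.
Discretisation and the fluctuations of the bias correction contribute a
remainder of order $m^{-1/2}$, for which a crude moment bound is enough. What
is left of the error is a martingale difference along even indices and along
odd indices.
\item The deviations of weighted sums of these differences follow in a few
lines from the inequality $e^x\,\I_{\{x\le1\}}\le1+x+x^2$.
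\item The rest is deterministic. The bias of a coefficient need not lie below
the threshold, because all biases and remainders can be collected in one
function that is small in $L^p$. A single interpolation inequality then gives
the rate, in the dense and the sparse regime at once.
\end{enumerate}
The third step also removes a restriction on $s$ that comes with the tuning
analysed in \cite{HMS} (Remark \ref{tuning}). For the lower bound we estimate
a Kullback--Leibler divergence directly. This works for all $s>1/\pi$, with a
prior that does not depend on $n$.

Several ingredients are borrowed. The estimator, the removal of the drift, the
stopping argument, the comparison of a pre-average with a stochastic integral
and the splitting by parity come from \cite{HMS}. The second step is a form of
the truncation method of Fuk and Nagaev \cite{FN}. The deterministic analysis
of thresholding on the event that the noise is small goes back to Donoho
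{\it et al.} \cite{DJKP} and Delyon and Juditsky \cite{DJ}. The lower bound
uses Assouad's method \cite{Assouad}, with all scales in one prior as in
\cite{AGK}, and it works with the covariance of the increments as in
\cite{MS2}. No result of these papers is assumed. Apart from the existence of
wavelet bases, we use only basic stochastic calculus and the inequalities of
Burkholder--Davis--Gundy, Marcinkiewicz--Zygmund and Pinsker.

Section \ref{main} contains the assumptions and the two theorems, Section
\ref{construction} the estimator, and Section \ref{proofs} the proofs.
Numbered statements of \cite{HMS} refer to the revised arXiv version.

\section{Main results}\label{main}

\subsection{The model}

\begin{assumption}\label{A1}
The processes $b$ and $\sigma$ are c\`adl\`ag and adapted. The law of $X$ on
$C([0,1])$ has a density $L$ with respect to the law of some process $X^0$ of
the form \eqref{X} with c\`adl\`ag volatility and no drift, and
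$\E[L(X^0)^\rho]<\infty$ for some $\rho>1$.
\end{assumption}

\begin{assumption}\label{A2}
We have $\epsilon_j=a_j\eta_{j,n}$ and $a_j=a(j/n,X_{j/n})$, where $a$ is
bounded and measurable. For each $n$, the variables $\eta_{j,n}$ are
independent of each other and of $X$, with mean $0$ and variance $1$. For every
$q<\infty$, $\sup_{j,n}\E[|\eta_{j,n}|^q]<\infty$.
\end{assumption}

\subsubsection*{Discussion of the assumptions}
Assumption \ref{A1} follows from Assumption 2.1 of \cite{HMS}. Indeed, as noted
in the discussion there, the Girsanov density with respect to the driftless law
is at most $\exp(\int_0^1 b_t\sigma_t^{-2}dX^0_t)$, and the $\rho$-th moment of
this variable under the driftless law is assumed finite. Assumption \ref{A2} is
Assumption 2.2 of \cite{HMS} without the continuity of $a$. We have written out
the uniformity of the moments in $j$ and $n$, which is used implicitly there.

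\subsection{Statistical framework}

\subsubsection*{Rates for a random target}
An estimator $\widehat\sigma_n^2$ is a random function on $[0,1]$ that depends
measurably on $Z_0,\ldots,Z_n$. Following \cite{HMS}, we measure its
performance over a class $\cD$ of functions by
\[
\mathcal R(\widehat\sigma_n^2,\cD)
=\E\big[\|\widehat\sigma_n^2-\sigma^2\|_{L^p}\,\I_{\{\sigma^2\in\cD\}}\big],
\qquad L^p=L^p([0,1]).
\]

\begin{definition}
A rate $v_n$ is achievable over $\cD$ if
$\limsup_n v_n^{-1}\mathcal R(\widehat\sigma_n^2,\cD)<\infty$ for some sequence
of estimators. It is a lower rate over $\cD$ if there is a model satisfying
Assumptions \ref{A1} and \ref{A2} in which $\PP[\sigma^2\in\cD]>0$ and
$\liminf_n v_n^{-1}\inf_{\widehat\sigma_n^2}\mathcal R(\widehat\sigma_n^2,\cD)>0$.
\end{definition}

\subsubsection*{Wavelets and Besov balls}
We call a family $(g_k)_{1\le k\le2^\ell}$ of functions on $[0,1]$
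\emph{localised at level $\ell$} if
\[
|g_k(t)|\le C\,2^{\ell/2}\,\I_{\{|2^\ell t-k|\le C\}}\quad\text{for almost every }t,
\]
with a constant $C$ that depends neither on $\ell$ nor on $n$.

\begin{assumption}\label{A3}
For $\ell\ge\ell_*$ and $1\le k\le2^\ell$, the functions $\varphi_{\ell k}$ and
$\psi_{\ell k}$ are Lipschitz, and $\int_0^1\psi_{\ell k}=0$. The families
$(\varphi_{\ell k})_k$, $(\psi_{\ell k})_k$, $(2^{-\ell}\varphi'_{\ell k})_k$
and $(2^{-\ell}\psi'_{\ell k})_k$ are localised at level $\ell$. For every
$\ell_0\ge\ell_*$, the $\varphi_{\ell_0k}$ and the $\psi_{\ell k}$ with
$\ell\ge\ell_0$ form an orthonormal basis of $L^2$.
\end{assumption}

This holds for the smooth, compactly supported wavelets on the interval that
are used in \cite{HMS}; see \cite{CDV} for their construction. We fix such a
basis throughout. For $u\in\R^{2^\ell}$ and $0<\nu\le\infty$, put
\[
|u|_\nu=2^{\ell(1/2-1/\nu)}\Big(\sum_k|u_k|^\nu\Big)^{1/\nu},
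\qquad |u|_\infty=2^{\ell/2}\max_k|u_k|.
\]
Write $\theta_{\ell k}=\langle f,\psi_{\ell k}\rangle$ and
$\theta_\ell=(\theta_{\ell k})_k$. The Besov ball $\cB^s_{\pi,\infty}(c)$
consists of the $f\in L^2$ such that
\[
\max_k|\langle f,\varphi_{\ell_*k}\rangle|\le c
\qquad\text{and}\qquad
|\theta_\ell|_\pi\le c\,2^{-\ell s}\quad\text{for all }\ell\ge\ell_*.
\]
The underlying (quasi-)norm is equivalent to that of
\cite[Definition 2.7]{HMS}.

\subsection{Upper and lower bounds}

Let $p\in[1,\infty)$, $\pi\in(0,\infty)$, $s>1/\pi$ and $c>0$. We abbreviate
$\cB=\cB^s_{\pi,\infty}(c)$ and set
\begin{equation}\label{alpha}
\alpha=\min\Big\{\frac{s}{2s+1},\ \frac{s+1/p-1/\pi}{1+2s-2/\pi}\Big\}\in(0,\tfrac12).
\end{equation}

\begin{theorem}\label{upper}
Under Assumptions \ref{A1} and \ref{A2}, the rate
$n^{-\alpha/2}(\log n)^{1+\alpha}$ is achievable over $\cB$ in $L^p$. It is
attained by the wavelet threshold estimator of Section \ref{construction}.
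\end{theorem}

This is Theorem 2.9 of \cite{HMS}, where the power of the logarithm is left
unspecified. We have not tried to optimise it. The next result is Theorem 2.12
of \cite{HMS} without the condition $s-1/\pi>(1+\sqrt5)/4$.

\begin{theorem}\label{lower}
The rate $n^{-\alpha/2}$ is a lower rate over $\cB$ in $L^p$.
\end{theorem}

\section{Pre-averaging and wavelet thresholding}\label{construction}

We write $\lesssim$ for an inequality up to a constant that does not depend on
$n$, on the indices $i,j,k,\ell$, or on the function in $\cB$ at hand, and
$\asymp$ when it holds in both directions. The norm of $L^q(\PP)$ is
$\|\cdot\|_q$. The notation $U=O_*(\delta)$ means that $\|U\|_q\lesssim\delta$
for every fixed $q<\infty$. By the Cauchy--Schwarz inequality,
$O_*(\delta)\,O_*(\delta')=O_*(\delta\delta')$.

\subsection{Pre-averaged squares and linear functionals}

Let $\lambda:\R\to\R$ have bounded variation and vanish outside $(0,2]$. Put
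$\Lambda(u)=\int_u^\infty\lambda$, and assume that $\int\lambda=0$ and
$\int\Lambda^2=1$. Every normalised pre-averaging function of
\cite[Definition 3.1]{HMS} qualifies (its value at $0$ is never used). Take an
integer $m\asymp n^{1/2}$. For $i=2,\ldots,m$ define
\begin{equation}\label{Y}
w_{ij}=\frac{m^{3/2}}{n}\,\lambda\Big(\frac{mj}{n}-i+2\Big),\qquad
Y_i=\Big(\sum_jw_{ij}Z_j\Big)^2-\frac12\sum_jw_{ij}^2(Z_j-Z_{j-1})^2 .
\end{equation}
Only the indices $j$ with $j/n\in I_i=(\frac{i-2}m,\frac im]$ contribute. With
$t_i=(i-1)/m$, we estimate $\langle\sigma^2,g\rangle$ by
\[
\cE(g)=\frac1m\sum_{i=2}^mg(t_i)\,Y_i .
\]
This is the statistic $\cE_m(g)$ of \cite{HMS}. We shall also need the function
$K_i(t)=\sqrt m\,\Lambda(mt-i+2)$. Its square is a probability density on
$I_i$, and $K_i^2\lesssim m$.

\subsection{The threshold estimator}

Let $\cT_\tau(y)=y\,\I_{\{|y|\ge\tau\}}$. For levels
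$\ell_*\le\ell_0\le\ell_1$ and a constant $\kappa>0$, the estimator of
\cite{HMS} is, up to the convention for numbering the levels,
\begin{equation}\label{est}
\widehat\sigma_n^2=\sum_k\cE(\varphi_{\ell_0k})\,\varphi_{\ell_0k}
+\sum_{\ell=\ell_0}^{\ell_1}\sum_k\cT_\tau\big(\cE(\psi_{\ell k})\big)\,\psi_{\ell k},
\qquad \tau=\kappa\sqrt{\frac{\log m}{m}} .
\end{equation}

\subsection{Rates of convergence}

The probabilistic work consists of two propositions. They are stated under a
condition to which the general case will be reduced:
\begin{equation}\label{M}
\begin{gathered}
X\text{ is a continuous martingale with }X_0=0,\\
d\langle X\rangle_t=\sigma_t^2\,dt,\text{ and }\sigma^2\le\bar c
\text{ for a constant }\bar c.
\end{gathered}
\end{equation}
Let $\cG_t$ be the completed $\sigma$-field generated by $(X_u)_{u\le t}$ and
$(\eta_{j,n})_{j/n\le t}$. Since the $\eta_{j,n}$ are independent of $X$, the
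process $X$ is a $(\cG_t)$-martingale under \eqref{M}.

\begin{proposition}[Regression form]\label{reg}
Under \eqref{M} and Assumption \ref{A2},
\[
Y_i=\int_0^1K_i^2(t)\,\sigma_t^2\,dt+\xi_i+r_i,
\qquad \xi_i=O_*(1),\qquad r_i=O_*(m^{-1/2}).
\]
The variable $\xi_i$ is $\cG_{i/m}$-measurable, and there is a constant $V$
such that
\[
\E[\xi_i\,|\,\cG_{(i-2)/m}]=0,\qquad \E[\xi_i^2\,|\,\cG_{(i-2)/m}]\le V .
\]
\end{proposition}

\begin{proposition}[Deviations]\label{dev}
In the setting of Proposition \ref{reg}, let $c_2,\ldots,c_m$ be deterministic,
with $\sum_ic_i^2\le S$ and $\max_i|c_i|\lesssim m^{-\varepsilon}$ for some
fixed $S,\varepsilon>0$. Then, for every $D>0$,
\[
\PP\Big[\Big|\sum_ic_i\xi_i\Big|>2(SV+D)\sqrt{\log m}\Big]\lesssim m^{-D}.
\]
\end{proposition}

\begin{theorem}\label{perf}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. Suppose that
\[
2^{\ell_0}\lesssim m^{1-2\alpha}\qquad\text{and}\qquad
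2^{\ell_1}\asymp m^{1/(1+2\alpha_0)}\quad\text{for some }0<\alpha_0\le s-1/\pi .
\]
If $\kappa\ge\kappa_0$, the estimator \eqref{est} satisfies
$\mathcal R(\widehat\sigma_n^2,\cB)\lesssim n^{-\alpha/2}(\log n)^{1+\alpha}$
for large $n$. The constant $\kappa_0$ may depend on $c$ and $\alpha_0$, but
not on $s$, $\pi$ or $p$.
\end{theorem}

\begin{remark}\label{tuning}
With $\ell_0=\ell_*$, one estimator attains the rate simultaneously for all $p$
and all $(s,\pi)$ with $s-1/\pi\ge\alpha_0$. Since $\alpha_0>0$ is arbitrary,
Theorem \ref{upper} follows.

The tuning of \cite[Theorem 3.4]{HMS} has the same $\ell_1$ and
$2^{\ell_0}\asymp m^{1-2\alpha_0}$. Its range of adaptation, as given in
\cite[Remark 3.5]{HMS}, is $\alpha_0+1/\pi\le s\le\alpha_0/(1-2\alpha_0)$.
There we have $\alpha\le s/(2s+1)\le\alpha_0$, so Theorem \ref{perf} covers
this tuning too. Note that such an $\alpha_0$ exists only when
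$s-1/\pi\ge s/(2s+1)$.
\end{remark}

\section{Proofs}\label{proofs}

\subsection{Proof of Proposition \ref{reg}}

\subsubsection*{Preliminaries}
Let $q\ge2$. For a deterministic function $h$, deterministic numbers $c_j$ and
independent centred variables $\zeta_j$, the Burkholder--Davis--Gundy
inequality (with \eqref{M}) and the Marcinkiewicz--Zygmund inequality give
\begin{equation}\label{BDG}
\Big\|\int_0^1h\,dX\Big\|_q\le C_q\sqrt{\bar c}\,\|h\|_{L^2},\qquad
\Big\|\sum_jc_j\zeta_j\Big\|_q\le C_q\Big(\sum_jc_j^2\Big)^{1/2}\max_j\|\zeta_j\|_q .
\end{equation}
If $h$ vanishes on $[0,t]$, the first bound also holds conditionally on
$\cG_t$. We apply the second one conditionally on $X$.

For each $i$, there are $O(m)$ non-zero weights $w_{ij}$, each of size
$O(m^{-1/2})$, and $\lambda^2$ has bounded variation. Hence
\begin{equation}\label{w}
\sum_jw_{ij}^2\lesssim1,\qquad \sum_jw_{ij}^4\lesssim\frac1m,\qquad
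\sum_{j\in\mathbb Z}|w_{i,j+1}^2-w_{ij}^2|\lesssim\frac1m .
\end{equation}

\subsubsection*{Completion of the proof}

\noindent$\bullet$ {\bf The square.}
We have $\sum_jw_{ij}X_{j/n}=\int_0^1h_i\,dX$, where
$h_i(t)=\sum_{j\ge nt}w_{ij}$. Now $h_i(t)/\sqrt m$ is a Riemann sum of mesh
$m/n$ for $\int_{mt-i+2}^\infty\lambda=K_i(t)/\sqrt m$. As $\lambda$ has
bounded variation, $\sup_t|h_i(t)-K_i(t)|\lesssim m^{3/2}/n\lesssim m^{-1/2}$.
Put
\[
U_i=\int_0^1K_i\,dX+\sum_jw_{ij}\epsilon_j .
\]
By \eqref{BDG} and \eqref{w}, $U_i=O_*(1)$ and
$\sum_jw_{ij}Z_j=U_i+O_*(m^{-1/2})$. The first term of $Y_i$ is therefore
$U_i^2+O_*(m^{-1/2})$.

\smallskip\noindent$\bullet$ {\bf The bias correction.}
Since $X_{j/n}-X_{(j-1)/n}=O_*(1/m)$, we have
\[
(Z_j-Z_{j-1})^2=a_j^2+a_{j-1}^2+\zeta_j+O_*(1/m),\qquad
\zeta_j=(\epsilon_j-\epsilon_{j-1})^2-a_j^2-a_{j-1}^2 .
\]
Given $X$, the $\zeta_j$ are centred, have bounded moments, and are independent
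along each parity of $j$. Thus $\sum_jw_{ij}^2\zeta_j=O_*(m^{-1/2})$ by
\eqref{BDG} and \eqref{w}. Shifting the index and using the last bound of
\eqref{w}, we get $\sum_jw_{ij}^2a_{j-1}^2=\sum_jw_{ij}^2a_j^2+O(1/m)$. So the
term subtracted in $Y_i$ is $\sum_jw_{ij}^2a_j^2+O_*(m^{-1/2})$.

\smallskip\noindent$\bullet$ {\bf The martingale difference.}
We have obtained the stated decomposition, with
\[
\xi_i=U_i^2-\int_0^1K_i^2\sigma^2-\sum_jw_{ij}^2a_j^2 .
\]
This variable is $\cG_{i/m}$-measurable, and the two subtracted terms are
bounded. Given $\cG_{(i-2)/m}$ and the whole of $X$, the sum
$\sum_jw_{ij}\epsilon_j$ is centred with variance $\sum_jw_{ij}^2a_j^2$. Hence,
by the It\^o isometry,
\[
\E[\xi_i\,|\,\cG_{(i-2)/m}]
=\E\Big[\Big(\int_0^1K_i\,dX\Big)^2-\int_0^1K_i^2\sigma^2\,\Big|\,\cG_{(i-2)/m}\Big]=0 .
\]
Finally, the conditional forms of \eqref{BDG} with $q=4$ bound
$\E[U_i^4\,|\,\cG_{(i-2)/m}]$ by a constant, and this gives $V$. \qed

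\subsection{Proof of Proposition \ref{dev}}

Fix a sign and a parity, and let $x_i=\pm c_i\xi_i\sqrt{\log m}$ for the
indices $i$ of that parity. Let $B=\{\max_ix_i\le1\}$. Since
$x_i=O_*(m^{-\varepsilon/2})$, Markov's inequality with a high enough moment
gives $\PP[B^c]\lesssim m^{-D}$. The polynomial $1+x+x^2$ is positive on $\R$,
and it is at least $e^x$ for $x\le1$. Conditioning successively on the
$\cG_{(i-2)/m}$, from the largest $i$ downwards, we find
\[
\E\big[\I_B\,e^{\sum_ix_i}\big]\le\E\Big[\prod_i(1+x_i+x_i^2)\Big]
\le\prod_i\big(1+Vc_i^2\log m\big)\le m^{SV}.
\]
Hence $\PP\big[B,\ \sum_ix_i>(SV+D)\log m\big]\le m^{-D}$. Summing over the two
signs and the two parities proves the claim. \qed

\subsection{Proof of Theorem \ref{perf}}

\subsubsection*{Preliminaries: deterministic estimates}
The supports of a family $(g_k)$ localised at level $\ell$ have length
$O(2^{-\ell})$ and bounded overlap. By H\"older's inequality, for
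$1\le\nu\le\infty$,
\begin{equation}\label{loc}
\Big\|\sum_ku_kg_k\Big\|_{L^\nu}\lesssim|u|_\nu,\qquad
\big|(\langle h,g_k\rangle)_k\big|_\nu\lesssim\|h\|_{L^\nu}.
\end{equation}
For $f\in\cB$ and $0<\nu\le\infty$, we have
\begin{equation}\label{emb}
|\theta_\ell|_\nu\le c\,2^{-\ell s(\nu)},\qquad s(\nu)=\min\{s,\ s-1/\pi+1/\nu\},
\end{equation}
by Jensen's inequality if $\nu\le\pi$, and by the monotonicity of sequence
norms if $\nu>\pi$. Taking $\nu=\infty$ in \eqref{loc} and \eqref{emb}, we see
that $\|f\|_{L^\infty}\le\bar c$ on $\cB$, where $\bar c$ depends only on $c$,
$\alpha_0$ and the basis.

\begin{lemma}\label{besov}
For $f\in\cB$, $\ell\ge\ell_*$ and $|h|\le1$,
\begin{itemize}
\item[(i)] $\big|\big(\min\{|\theta_{\ell k}|,\tau\}\big)_k\big|_p\lesssim\tau^{2\alpha}$;
\item[(ii)] $\sum_{\ell>\ell_1}|\theta_\ell|_p\lesssim m^{-\alpha}$;
\item[(iii)] $\|f(\cdot+h)-f\|_{L^p}\lesssim|h|^\alpha$, the norm being taken
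over the $t$ with $t,t+h\in[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\nu=(1-2\alpha)p$. Since
$\min\{x,\tau\}\le\tau^{2\alpha}x^{1-2\alpha}$, the left-hand side is at most
\[
\tau^{2\alpha}\,2^{\ell\alpha}\,|\theta_\ell|_\nu^{1-2\alpha}
\lesssim\tau^{2\alpha}\,2^{\ell(\alpha-(1-2\alpha)s(\nu))}.
\]
The two bounds on $\alpha$ in \eqref{alpha} can be rewritten as
\[
\alpha\le(1-2\alpha)s\qquad\text{and}\qquad\alpha\le(1-2\alpha)(s-1/\pi)+1/p .
\]
Together they say that $\alpha\le(1-2\alpha)s(\nu)$.

(ii) By \eqref{alpha}, $s(p)\ge(1+2s-2/\pi)\alpha\ge(1+2\alpha_0)\alpha$. By
\eqref{emb}, the sum is $\lesssim2^{-\ell_1s(p)}\lesssim m^{-\alpha}$.

(iii) Let $f_\ell=\sum_k\theta_{\ell k}\psi_{\ell k}$. By \eqref{loc} and
\eqref{emb}, both $\|f_\ell\|_{L^p}$ and $2^{-\ell}\|f_\ell'\|_{L^p}$ are
$\lesssim2^{-\ell s(p)}$. Hence
\[
\|f_\ell(\cdot+h)-f_\ell\|_{L^p}\lesssim\min\{1,2^\ell|h|\}\,2^{-\ell s(p)}
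\le|h|^\alpha\,2^{-\ell(s(p)-\alpha)} .
\]
This is summable in $\ell$, since $s(p)>\alpha$. The remaining part
$f-\sum_{\ell\ge\ell_*}f_\ell$ has a bounded Lipschitz constant.
\end{proof}

We also need the stability of hard thresholding: for $\beta\ge0$,
\begin{equation}\label{thr}
|y-\theta|\le\tau/2+\beta\quad\Longrightarrow\quad
|\cT_\tau(y)-\theta|\le2\min\{|\theta|,\tau\}+2\beta .
\end{equation}
Indeed, if $|y|<\tau$, the error is $|\theta|$, and $|\theta|\le3\tau/2+\beta$.
If $|y|\ge\tau$, the error is at most $\tau/2+\beta$, and
$\tau/2\le|\theta|+\beta$.

\subsubsection*{Completion of the proof}
Write $f=\sigma^2$ and
$\Phi=\|\widehat\sigma_n^2-f\|_{L^p}\,\I_{\{f\in\cB\}}$, and let
$q=\rho/(\rho-1)$.

\smallskip\noindent$\bullet$ {\bf Reduction to \eqref{M}.}
As $f$ is the right derivative of $\langle X\rangle$, the loss $\Phi$ is a
function of the independent pair $(X,\eta)$, where $\eta=(\eta_{j,n})_j$. By
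Assumption \ref{A1} and H\"older's inequality,
\[
\E[\Phi(X,\eta)]\le\|L(X^0)\|_\rho\,\|\Phi(X^0,\eta)\|_q ,
\]
with $\eta$ independent of $X^0$. Now stop $X^0$ when its squared volatility
first exceeds $\bar c$. The stopped process satisfies \eqref{M}. It is a
function of $X^0$, hence independent of $\eta$, and it equals $X^0$ whenever
the squared volatility of $X^0$ lies in $\cB$. It therefore suffices to prove,
under \eqref{M}, that
\begin{equation}\label{goal}
\|\Phi\|_q\lesssim m^{-\alpha}(\log m)^{1+\alpha}.
\end{equation}

\noindent$\bullet$ {\bf The error of one coefficient.}
Let $g$ be one of the $O(m)$ basis functions in \eqref{est}, and let $\ell$ be
its level. For large $n$ we have $2^\ell\le m$. With $J_i=[t_i,t_i+1/m)$ and
$F_i=\int_0^1K_i^2f$, define
\[
\widetilde g=\sum_{i=2}^mg(t_i)\,\I_{J_i},\qquad
R=\sum_{i=2}^m(F_i+r_i-f)\,\I_{J_i}.
\]
The families $(\widetilde\varphi_{\ell k})_k$ and
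$(\widetilde\psi_{\ell k})_k$ are again localised at level $\ell$. Proposition
\ref{reg} gives the identity
\begin{equation}\label{dec}
\cE(g)-\langle f,g\rangle
=\frac1m\sum_{i=2}^mg(t_i)\,\xi_i+\langle f,\widetilde g-g\rangle
+\langle R,\widetilde g\rangle .
\end{equation}

For the first term, use Proposition \ref{dev} with $c_i=g(t_i)/\sqrt m$ and
$D=4q+1$. Here $\sum_ic_i^2=\|\widetilde g\|_{L^2}^2\le S$, a constant of the
basis, and
$\max_i|c_i|\lesssim(2^{\ell_1}/m)^{1/2}\asymp m^{-\alpha_0/(1+2\alpha_0)}$.
Set $\kappa_0=8(SV+D)$, and let $A$ be the event that the first term of
\eqref{dec} is at most $\tau/4$ in absolute value for every $g$. Then
$\PP[A^c]\lesssim m^{-4q}$.

For the second term, $|\widetilde g-g|\lesssim2^{\ell/2}$ on $[0,1/m)$.
Elsewhere $|\widetilde g-g|\lesssim2^{3\ell/2}/m$, and the difference vanishes
outside a set of measure $O(2^{-\ell})$. So the second term is
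$\lesssim2^{\ell/2}/m\le m^{-1/2}$, which is below $\tau/4$ for large $n$.
Consequently,
\begin{equation}\label{onA}
|\cE(g)-\langle f,g\rangle|\le\tau/2+|\langle R,\widetilde g\rangle|
\qquad\text{on }A,\text{ for every }g .
\end{equation}

\noindent$\bullet$ {\bf The function $R$.}
Since $K_i^2$ is a probability density on $I_i$ and $K_i^2\lesssim m$, we have
for $t\in J_i$
\[
|F_i-f(t)|\lesssim m\int_{|h|\le2/m}|f(t+h)-f(t)|\,\I_{\{t+h\in[0,1]\}}\,dh .
\]
Minkowski's inequality and Lemma \ref{besov}(iii) give, on $\{f\in\cB\}$,
\begin{equation}\label{R}
\|R\|_{L^p}\lesssim m^{-\alpha}+\Big(\frac1m\sum_i|r_i|^p\Big)^{1/p}
=m^{-\alpha}+O_*(m^{-1/2}).
\end{equation}

\noindent$\bullet$ {\bf Summing over the levels.}
On $A\cap\{f\in\cB\}$, apply the first inequality of \eqref{loc} to each level
of $\widehat\sigma_n^2-f$. Bound the scaling coefficients by \eqref{onA}, and
the thresholded coefficients by \eqref{onA} and \eqref{thr}. By the second
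inequality of \eqref{loc}, the terms $\langle R,\widetilde g\rangle$ contribute
$O(\|R\|_{L^p})$ at each level. With Lemma \ref{besov}(i) and (ii), we obtain
\[
\Phi\lesssim2^{\ell_0/2}\tau+(\log m)\big(\tau^{2\alpha}+\|R\|_{L^p}\big)+m^{-\alpha}.
\]
Now $2^{\ell_0/2}\tau\lesssim m^{-\alpha}\sqrt{\log m}$ and
$\tau^{2\alpha}\asymp(\log m/m)^\alpha$. By \eqref{R}, the bound \eqref{goal}
holds for $\Phi\,\I_A$.

On $A^c$ a rough bound is enough. We always have
$|\cE(g)|\lesssim2^{-\ell/2}\max_i|Y_i|$, so
$\Phi\lesssim1+(\log m)\max_i|Y_i|$. Since $Y_i=O_*(1)$, this gives
$\|\Phi\|_{2q}\lesssim m$. Therefore
$\|\Phi\,\I_{A^c}\|_q\le\|\Phi\|_{2q}\,\PP[A^c]^{1/(2q)}\lesssim1/m$. This
proves \eqref{goal}, and with it Theorems \ref{perf} and \ref{upper}. \qed

\subsection{Proof of Theorem \ref{lower}}

\subsubsection*{Preliminaries: a divergence bound}
Fix a constant $a>0$. For a deterministic continuous function $f>0$, let $P_f$
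be the law of the data when $X=\int\sqrt f\,dW$ and the $\epsilon_j$ are
independent $\mathcal N(0,a^2)$ variables, independent of $W$. We write $\KL$
for the Kullback--Leibler divergence.

\begin{lemma}\label{KL}
If $0<v\le a^2$ and $f,g\ge v$, then
$\KL(P_f,P_g)\le\dfrac{\sqrt n}{2v^2}\,\|f-g\|_{L^2}^2$.
\end{lemma}

\begin{proof}
We may discard $Z_0$, which is independent of the other data and has a fixed
law. The vector $(Z_1,Z_2-Z_1,\ldots,Z_n-Z_{n-1})$ is centred Gaussian. Let
$\Sigma_f$ be its covariance matrix. For $u\in\R^n$, put $u_{n+1}=0$ and
$\nabla u=(u_j-u_{j+1})_{j\le n}$. With Euclidean norms,
\[
u^\top\Sigma_fu=\sum_ju_j^2\int_{(j-1)/n}^{j/n}f+a^2\|\nabla u\|^2
\ge v\big(\|u\|^2/n+\|\nabla u\|^2\big).
\]
Telescoping, as in Agmon's inequality, gives
\[
u_j^2=\sum_{i\ge j}(u_i+u_{i+1})(u_i-u_{i+1})\le2\|u\|\,\|\nabla u\|
\le\frac{\sqrt n}{v}\,u^\top\Sigma_fu .
\]
Let $u$ be the $j$-th column of $\Sigma_f^{-1}$, so that
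$u^\top\Sigma_fu=u_j$. The second display gives $u_j\le\sqrt n/v$, and the
first then gives $\|u\|^2\le n^{3/2}/v^2$. The same holds for $g$.

The matrix $\Delta=\Sigma_f-\Sigma_g$ is diagonal, with
$\sum_j\Delta_{jj}^2\le\|f-g\|_{L^2}^2/n$. Thus both $\Sigma_f^{-1}\Delta$ and
$\Sigma_g^{-1}\Delta$ have squared Frobenius norm at most
$\sqrt n\,\|f-g\|_{L^2}^2/v^2$. For centred Gaussian laws,
\[
\KL(P_f,P_g)+\KL(P_g,P_f)
=\tfrac12\tr\big((\Sigma_g^{-1}-\Sigma_f^{-1})\Delta\big)
=\tfrac12\tr\big(\Sigma_g^{-1}\Delta\,\Sigma_f^{-1}\Delta\big),
\]
and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsubsection*{Completion of the proof}
If the first term in \eqref{alpha} is the minimum, let $N_\ell=2^\ell$.
Otherwise let $N_\ell=1$. Take independent uniform signs $\omega_{\ell k}$,
independent of $W$ and of the Gaussian noise, and define
\[
\sigma^2=f=2v+\delta\sum_{\ell\ge\ell_*}\gamma_\ell\sum_{k\le N_\ell}\omega_{\ell k}\psi_{\ell k},
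\qquad \gamma_\ell=2^{-\ell(s+1/2-1/\pi)}N_\ell^{-1/\pi},
\]
with $v=\min\{a^2,c/2\}$. Then $|\theta_\ell|_\pi=\delta2^{-\ell s}$. By
\eqref{loc} and \eqref{emb} the series converges uniformly, and for a small
enough $\delta>0$ we have $f\in\cB$ and $f\ge v$ for all values of the signs.
Put the signs in the $\sigma$-field at time $0$, and let
$X=\int\sqrt f\,dW$. This model satisfies Assumptions \ref{A1} and \ref{A2},
and the law of $X$ does not depend on $n$.

Let $\ell$ be the first level with $\delta\gamma_\ell\le vn^{-1/4}/2$, so that
$\gamma_\ell\asymp n^{-1/4}$. Fix $k\le N_\ell$ and condition on all signs
other than $\omega_{\ell k}$. Two laws $P_+$ and $P_-$ remain, corresponding to
$\theta_{\ell k}=\pm\delta\gamma_\ell$, and $\KL(P_+,P_-)\le1/2$ by Lemma
\ref{KL}. Pinsker's inequality bounds their total variation distance by
$\sqrt{\KL(P_+,P_-)/2}\le1/2$. Every statistic $T$ satisfies
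$|T-\delta\gamma_\ell|+|T+\delta\gamma_\ell|\ge2\delta\gamma_\ell$, so its
conditional mean error for $\theta_{\ell k}$ is at least
$\delta\gamma_\ell\int\min\{dP_+,dP_-\}\ge\delta\gamma_\ell/2$. Hence, for any
estimator,
\[
\E\big[|\langle\widehat\sigma_n^2-f,\psi_{\ell k}\rangle|\big]\ge\delta\gamma_\ell/2,
\qquad k\le N_\ell .
\]
The second inequality of \eqref{loc} and the convexity of $|\cdot|_p$ now give
\[
\mathcal R(\widehat\sigma_n^2,\cB)\gtrsim2^{\ell(1/2-1/p)}N_\ell^{1/p}\,\gamma_\ell .
\]
If $N_\ell=2^\ell$, the right-hand side is $2^{-\ell s}$, and
$2^{-\ell(s+1/2)}\asymp n^{-1/4}$. If $N_\ell=1$, it is
$2^{-\ell(s+1/p-1/\pi)}$, and $2^{-\ell(s+1/2-1/\pi)}\asymp n^{-1/4}$. In
either case it is of order $n^{-\alpha/2}$. \qed

\end{document}
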